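\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\inq}{\textsc{InqML}}
\newcommand{\muinq}{\ensuremath{\mu}\textsc{InqML}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\PI}{\textbf{I}}
\newcommand{\PII}{\textbf{II}}
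\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\Lori}{\mathop{\rotatebox[origin=c]{-90}{\Large$\geqslant$}}}

\title{Inquisitive Fixed Points and Bisimulation Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ciardelli and Otto characterised inquisitive modal logic, \inq, as the bisimulation invariant fragment of first-order logic over four classes of two-sorted relational models. They also showed that this fails over full models, whose second sort is the whole power set of the first. We determine the invariant fragment over full models: it is the extension of \inq\ by least fixed points. Over each of the four original classes, the same logic is the invariant fragment of monadic second-order logic with set quantifiers for both sorts. These results hold for arbitrary models, for finite models, and for arbitrary epistemic models. We also find the exact modal depth required in the original theorem.
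\end{abstract}

\section{Introduction}

Inquisitive logic \cite{CR11} treats questions alongside statements by evaluating formulae in information states, that is, in sets of possible worlds. Its modal version \inq\ \cite{CR15,Cia16} is interpreted in models that attach to each world a downward closed family of information states. In the epistemic reading, this family records both what an agent knows and which issues she entertains. To compare \inq\ with classical logics, one encodes such a model as a relational structure with a sort of worlds and a sort of information states. This involves a choice of the sets of worlds to be represented in the second sort.

Ciardelli and Otto \cite{CO21} introduced the appropriate notion of bisimilarity $\sim$ and proved a theorem in the style of van Benthem and Rosen: \inq\ is the $\sim$-invariant fragment of first-order logic $\FO$ over the classes of all, all finite, all locally full, and all finite locally full relational models. They later obtained a counterpart for epistemic models \cite{CO24}, and Mei{\ss}ner and Otto \cite{MO22} gave a variant over an elementary class of pseudo-models. None of these results covers the \emph{full} encoding, in which every set of worlds is represented. Indeed, it is shown in \cite{CO21} that the characterisation fails there, because well-foundedness becomes first-order definable. This leaves open what the invariant fragment is in that case. It is equally natural to ask what happens over the four original classes if $\FO$ is replaced by monadic second-order logic $\MSO$.

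Our main result is that both questions have the same answer, namely the extension \muinq\ of \inq\ by least fixed points.

\begin{theorem}\label{main}
The logic \muinq\ is the $\sim$-invariant fragment of $\FO$ over full relational models. It is also the $\sim$-invariant fragment of $\MSO$ over all relational models, and over the locally full ones. These statements hold for arbitrary models, for finite models, and for arbitrary epistemic models.
\end{theorem}

Together with \cite{CO21}, this identifies the invariant fragment of $\FO$ for all three kinds of encoding. The following table of invariant fragments is valid both classically and in finite model theory. Its last entry is Proposition~\ref{limit}.
\begin{center}
\begin{tabular}{l|cc}
relational models & $\FO$ & $\MSO$\\ \hline
all, or locally full & \inq\ \cite{CO21} & \muinq\\
full & \muinq & strictly more than \muinq
\end{tabular}
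\end{center}

Our second result concerns the first entry. For a formula of quantifier rank $q$, the modal depth given in \cite{CO21} is $2^q$. Over Kripke structures the optimal value is $2^q-1$ \cite{Otto04}.

\begin{theorem}\label{depth}
Over each of the four classes of \cite{CO21}, the modal depth needed to express all $\sim$-invariant first-order formulae of quantifier rank $q\geq 3$ is exactly $2^{q-1}$ for properties of worlds, and exactly $2^{q-1}-1$ for inquisitive properties of states.
\end{theorem}

Theorem~\ref{main} is an inquisitive counterpart of the theorem of Janin and Walukiewicz \cite{JW96}, and of its finite version, proved recently by Colcombet, Doumane and Kuperberg \cite{CDK25}. Its first-order part could be approached by coding inquisitive models as transition systems. Its second-order part goes beyond $\MSO$ over transition systems, and beyond the one-sorted coalgebraic $\MSO$ of Enqvist, Seifan and Venema \cite{ESV17}. A set quantifier of the second sort ranges over families of sets of worlds, so within any one information state it affords third-order quantification.

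Over arbitrary models we use the automata of Walukiewicz \cite{Wal02} together with saturated unfoldings, in the manner of \cite{JW96,ESV17}. Over finite models we show that every $\sim$-invariant property with finitely many Myhill--Nerode classes is definable in \muinq. The plan of that argument is due to \cite{CDK25}: one passes to sets of alternatives for each world, makes an extremal choice of these sets, and splits them into single directions. We give a direct and self-contained proof for inquisitive models, based on one global maximality argument and an induction on edges like that of Gimbert and Zielonka \cite{GZ05}. Our methods do not reach \emph{finite epistemic} models, and that case remains open.

\section{Inquisitive modal logic}\label{prelim}

We recall what we need from \cite{CO21}. Throughout, $\A$ is a finite non-empty set of agents and $\PP$ a finite non-empty set of atoms.

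\subsection{Models and bisimulation}

\begin{definition}[models]
A \emph{model} $\M=(W,(\Sigma_a)_{a\in\A},V)$ has a non-empty set $W$ of worlds, a valuation $V\colon\PP\to\wp(W)$, and \emph{assignments} $\Sigma_a(w)\subseteq\wp(W)$ that are non-empty and closed under subsets. Subsets of $W$ are called \emph{states}. We put $\sigma_a(w)=\bigcup\Sigma_a(w)$ and call the members of these sets the \emph{successors} of $w$. The model is \emph{epistemic} if always $w\in\sigma_a(w)$, and $v\in\sigma_a(w)$ implies $\Sigma_a(v)=\Sigma_a(w)$.
\end{definition}

The \emph{lifting} $\overline Y$ of a relation $Y$ relates sets $s$ and $s'$ if each element of either set is $Y$-related to some element of the other. Lifting twice gives a relation between families of sets.

\begin{definition}[bisimulation]
A relation $Y$ between the worlds of $\M$ and $\M'$ is a \emph{bisimulation} if, whenever $wYw'$, the two worlds satisfy the same atoms and the double lifting of $Y$ relates $\Sigma_a(w)$ to $\Sigma'_a(w')$ for every $a$. A \emph{morphism} is a map whose graph is a bisimulation. We write $\sim$ for the largest bisimulation. Its approximations are defined by letting $\sim^0$ be agreement on atoms, and $\sim^{n+1}$ be agreement on atoms with assignments related by the double lifting of $\sim^n$. For states we use the liftings of these relations.
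\end{definition}

A \emph{world property} is a class of world-pointed models. An \emph{inquisitive state property} is a class of state-pointed models that contains every $\M,\emptyset$ and is closed under shrinking the distinguished state. Both notions relativise to a class of models.

\subsection{Syntax and semantics}

Formulae of \inq\ are built from atoms and $\bot$ by $\land$, $\to$, $\lori$, $\Box_a$ and $\boxplus_a$. Support by a state is defined as follows, with the usual clause for $\land$:
\[
\begin{array}{lcl}
s\models p &\text{iff}& s\subseteq V(p),\\
s\models\bot &\text{iff}& s=\emptyset,\\
s\models\phi\to\psi &\text{iff}& \text{every $t\subseteq s$ that supports $\phi$ supports $\psi$},\\
s\models\phi\lori\psi &\text{iff}& s\models\phi \text{ or } s\models\psi,\\
s\models\Box_a\phi &\text{iff}& \sigma_a(w)\models\phi \text{ for all } w\in s,\\
s\models\boxplus_a\phi &\text{iff}& t\models\phi \text{ for all } w\in s \text{ and } t\in\Sigma_a(w).
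\end{array}
\]
A formula is \emph{true} at $w$ if $\{w\}$ supports it. We abbreviate $\phi\to\bot$ as $\neg\phi$, and $\neg(\neg\phi\land\neg\psi)$ as $\phi\lor\psi$. A state supports $\neg\phi$ iff $\phi$ is true at none of its worlds. Empty conjunctions and disjunctions are $\neg\bot$ and $\bot$.

\begin{fact}[{\cite[\S4]{CO21}}]\label{EF}
A world property or inquisitive state property is definable by an \inq-formula of modal depth at most $n$ iff it is closed under $\sim^n$. The same holds relative to any class of models.
\end{fact}

\subsection{Relational models}

\begin{definition}[encodings]
A \emph{relational model}, or \emph{encoding} of $\M$, is a two-sorted structure $(W,S,(E_a)_{a\in\A},\in,(V(p))_{p\in\PP})$. Here $S\subseteq\wp(W)$ is closed under subsets and includes every $\Sigma_a(w)$, and $E_a(w,s)$ means $s\in\Sigma_a(w)$. In the state-pointed case $S$ also contains the distinguished state. The encoding is \emph{full} if $S=\wp(W)$, and \emph{locally full} if $S$ contains every $\sigma_a(w)$.
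\end{definition}

Relational models are bisimilar if the models they encode are. So a $\sim$-invariant property of relational models depends only on the encoded model, and we treat it as a property of models. It is \emph{definable over} a class of encodings if a single formula defines it in all of them. In $\MSO$ we allow quantification over subsets of $W$ and over subsets of $S$.

\section{Fixed points and automata}\label{fix}

\subsection{The inquisitive $\mu$-calculus}

\begin{definition}[\muinq]
We extend \inq\ by variables $X$, which are interpreted like atoms, and by formulae $\mu X.\phi$. In these, $X$ must be \emph{positive} in $\phi$: each free occurrence lies in the antecedents of an even number of implications. A state supports $\mu X.\phi$ iff it is included in the least fixed point of the map
\[
Z\longmapsto\{w\in W\colon \phi\text{ is true at $w$ when $X$ is interpreted as $Z$}\}.
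\]
\end{definition}

Support is monotone in positive variables, by induction on formulae, so the fixed point exists. As in \inq, every formula is supported by $\emptyset$, and support passes to subsets. Greatest fixed points are given by $\nu X.\phi:=\neg\mu X.\neg\phi[\neg X/X]$. For one agent, $\mu X.{\boxplus}X$ defines well-foundedness, the counterexample of \cite{CO21}.

\begin{proposition}\label{easy}
Every property definable in \muinq\ is $\sim$-invariant and is $\FO$-definable over full encodings.
\end{proposition}

\begin{proof}
Let $Y$ be a bisimulation, and interpret the variables by sets that agree on $Y$-related worlds. By induction on $\phi$, states related by $\overline Y$ agree on $\phi$. For implication, note that every subset of one of the two states is $\overline Y$-related to a subset of the other. For the modalities, use the bisimulation condition, which also gives $\sigma_a(w)\,\overline Y\,\sigma'_a(w')$ whenever $wYw'$. For $\mu X.\phi$, the stages of the fixed point agree on related worlds, by transfinite induction.

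In a full encoding the variables $X$ can be read as variables of the second sort. All support clauses are then first-order, since a least fixed point is the intersection of the pre-fixed points.
\end{proof}

\subsection{Inquisitive automata}

Let $Q$ be a finite set whose elements carry natural numbers as \emph{priorities}. A \emph{colouring} of a set $U$ is a map $c\colon U\to\wp(Q)$. Colourings are ordered pointwise and correspond to $Q$-tuples of subsets of $U$. Given monotone maps $f_p$, for $p\in Q$, from colourings to subsets of $U$, consider the following game. In position $(u,p)$, player \PII\ chooses a colouring $c$ with $u\in f_p(c)$. Player \PI\ then chooses a position $(u',p')$ with $p'\in c(u')$. A player who cannot move loses. An infinite play is won by \PII\ iff the greatest priority that occurs infinitely often is even.

\begin{fact}[see \cite{AN01,GTW02,Wal02}]\label{games}
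These games are positionally determined. For each $p$, the set of $u$ such that \PII\ wins from $(u,p)$ is the value of a term built from the maps $f_{p'}$ by least and greatest fixed points. The term depends only on $Q$, the priorities and $p$.
\end{fact}

We also use the fact that every B\"uchi recognisable language of infinite words, and its complement, is recognised by a deterministic parity automaton \cite{GTW02}.

\begin{definition}[automata]
A \emph{type} over $Q$ consists of a set of atoms and, for each agent $a$, a non-empty downward closed family $\tau_a$ of subsets of $\wp(Q)$. The type $\tp_c(w)$ of a world under a colouring $c$ consists of the atoms true at $w$ and the families $\{c[s]\colon s\in\Sigma_a(w)\}$. We write $t\leq t'$ if the two types have the same atoms and each $\tau_a$ is related to $\tau'_a$ by the double lifting of $\subseteq$.

An \emph{inquisitive automaton} has an upward closed set $\Delta_p$ of types for every $p\in Q$. It \emph{accepts} $\M,w$ from $p$ if \PII\ wins from $(w,p)$ in the game given by $f_p(c)=\{v\in W\colon\tp_c(v)\in\Delta_p\}$.
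\end{definition}

\begin{proposition}\label{auttomu}
The world-pointed models that an inquisitive automaton accepts from a given $p$ form a property definable in \muinq.
\end{proposition}

\begin{proof}
Represent $c$ by variables $X_p$, and put $X_B=\bigwedge_{p\in B}X_p$ for $B\subseteq Q$. For a type $t$, let $\chi_t$ be the conjunction of the literals prescribed by $t$ and, for all $a$, the formulae
\[
\bigwedge_{\emptyset\neq A\in\tau_a}\neg{\boxplus_a}\Lori_{B\in A}\neg X_B
\qquad\text{and}\qquad
{\boxplus_a}\Lori_{A\in\tau_a}\;\bigvee_{B\in A}X_B .
\]
All variables occur positively. The first formula says that for each $A\in\tau_a$ some $s\in\Sigma_a(w)$ contains, for every $B\in A$, a world whose colour includes $B$.\footnote{This is a special case of the instantial modality of \cite{BBEY17}.} Cutting $s$ down to these witnesses gives a member of $\Sigma_a(w)$ to whose set of colours $A$ is related by the lifting of $\subseteq$. The second says that for each $s\in\Sigma_a(w)$ there is $A\in\tau_a$ such that every colour in $c[s]$ includes a member of $A$. Cutting $A$ down to the members used gives a member of $\tau_a$ related to $c[s]$.

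Hence $\chi_t$ is true at $w$ iff $t\leq\tp_c(w)$, and $f_p$ is defined by the positive formula $\bigvee_{t\in\Delta_p}\chi_t$. Now apply Fact~\ref{games}.
\end{proof}

\section{Expressive completeness over arbitrary models}\label{arb}

\subsection{Tree automata with symmetry}

Let $\Gamma$ be a permutation group on a set $D$ of \emph{directions}. A \emph{tree} is a labelling of $D^*$ by a finite alphabet. We view it as a structure with its labels, the child relation, and the sibling relations $\{(xd_1,\dots,xd_k)\colon(d_1,\dots,d_k)\in\rho\}$ for $\Gamma$-invariant relations $\rho$ on $D$.

A \emph{$\Gamma$-automaton} has a finite set $Q$ with priorities and an initial element. For each $p\in Q$ and letter $\lambda$ it has an upward closed, $\Gamma$-invariant set $\delta(p,\lambda)$ of colourings of $D$. It accepts a tree if \PII\ wins from the root and the initial element, where a node $x$ with label $\lambda$ lies in $f_p(c)$ iff $d\mapsto c(xd)$ belongs to $\delta(p,\lambda)$. The next lemma is a semantic form of the construction in \cite{Wal02}.

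\begin{lemma}\label{treeaut}
Every $\MSO$-sentence about trees is equivalent to a $\Gamma$-automaton.
\end{lemma}

\begin{proof}
Use set variables only, and code their values in the labels. The atomic formulae say that $X\subseteq X'$, that some element of $X$ has a child in $X'$, or that some tuple in $X_1\times\dots\times X_k$ is in a sibling relation. Each is recognised by a $\Gamma$-automaton that searches the tree. For disjunction, add an initial element with the union of the two initial transition sets. For negation, raise all priorities by one and replace $\delta(p,\lambda)$ by the set of colourings that meet each of its members in some direction. This is correct by determinacy and preserves $\Gamma$-invariance.

It remains to treat $\exists X$. By positional determinacy, a tree is accepted iff its nodes can be annotated with relations $R_x\subseteq Q\times Q$ as follows. The root carries the identity on the initial element. For every $p$ in the range of $R_x$, the colouring $d\mapsto R_{xd}[p]$ lies in $\delta(p,\lambda)$, where $\lambda$ is the label of $x$. Finally, along each branch, every infinite trace through the relations from the initial element satisfies the parity condition. A deterministic parity automaton on words checks the last requirement.

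We obtain an equivalent automaton in which \PII\ gives each child exactly one pair, consisting of a relation and the resulting state of the word automaton. Its transition sets, closed upwards, are $\Gamma$-invariant. A strategy for this automaton need visit each node with only one pair, so we may let \PII\ also guess whether the node belongs to $X$.
\end{proof}

\subsection{Saturated unfoldings}

\begin{proposition}\label{infinite}
Over the class of all models, or of all epistemic models, every $\sim$-invariant world property $\K$ that is $\MSO$-definable over locally full encodings is definable in \muinq.
\end{proposition}

\begin{proof}
For each infinite cardinal $\kappa$ we find a formula that defines $\K$ over the models with $2^{|W|}\leq\kappa$. This suffices. If each of the countably many formulae failed on some model, a sufficiently large $\kappa$ would give a contradiction.

\emph{The tree.} Let $D$ consist of \emph{world directions} $(a,i,j)\in\A\times\kappa\times\kappa$ and \emph{state directions} $(a,T,b)$ with $a\in\A$, $T\subseteq\kappa\times\kappa$ and $b\in\{0,1\}$. For fixed $a$ and $i$, the directions $(a,i,j)$ form an \emph{$a$-row}. Let $\Gamma$ consist of the permutations of world directions that map $a$-rows onto $a$-rows for every $a$, with the induced action on state directions.

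Given $\M,w$, define a partial map $\pi\colon D^*\to W$ that sends the root to $w$. If $\pi(x)=v$ and $\sigma_a(v)\neq\emptyset$, then $\pi$ maps each $a$-row of children of $x$ onto a non-empty member of $\Sigma_a(v)$, with all fibres of size $\kappa$. We arrange that every non-empty member is the image of $\kappa$ rows. At all other nodes $\pi$ is undefined, and these are labelled \emph{void}. A non-void node $x$ is labelled by the atoms true at $\pi(x)$.

\emph{A bisimilar model in the tree.} In the general case, take the non-void nodes as worlds. Let $\Sigma_a(x)$ consist of $\emptyset$ and the subsets of the non-void $a$-rows of children of $x$.

In the epistemic case, take only those non-void nodes in which no two consecutive directions belong to the same agent. Such a node $x$ \emph{heads an $a$-class} if its last direction, if any, does not belong to $a$. The class consists of $x$ and its children in the $a$-rows. The $a$-assignment of each member of the class consists of $\{x\}$ and the subsets of these rows. Every world lies in exactly one $a$-class, so the model is epistemic.

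In both cases $\pi$ is a morphism into $\M$. In the second case this uses that $\{\pi(x)\}\in\Sigma_a(\pi(x))$ and that $\Sigma_a$ is constant on $\sigma_a(\pi(x))$.

For a world $x$, let the node $x(a,T,b)$ \emph{name} the set of non-void nodes $x(a,i,j)$ with $(i,j)\in T$, together with $x$ if $b=1$. In the general case we use the names with $b=0$, and in the epistemic case those for which $x$ heads an $a$-class. The named sets form the second sort of a locally full encoding. Membership, the relations $E_a$, and equality of named sets are definable in the tree. So the formula defining $\K$ translates into an $\MSO$-sentence that holds in the tree iff $(\M,w)\in\K$. Let $\delta$ be the transition function of a $\Gamma$-automaton for this sentence.

\emph{An inquisitive automaton.} Let $Q_0$ be the set of $p$ from which the entirely void tree is accepted. The subtree at any void node is entirely void. We may therefore assume that \PII\ always colours void nodes by $Q_0$, and restrict the game to non-void nodes. Call its operators $g_p$.

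Call a colouring of $D$ \emph{canonical} for a type $t$ if it has the following form. When $\tau_a\neq\{\emptyset\}$, the colour set of each $a$-row is a non-empty member of $\tau_a$, each such member occurs for $\kappa$ rows, and each colour in a row occurs $\kappa$ times in that row. All remaining directions have colour $Q_0$. The canonical colourings for $t$ form a single $\Gamma$-orbit. Let $\Delta_p$ consist of the types whose canonical colourings lie in $\delta(p,\lambda)$, where $\lambda$ is the set of atoms of the type.

This set is upward closed. Suppose that $t\leq t'$, so that $\tau_a=\{\emptyset\}$ iff $\tau'_a=\{\emptyset\}$. For the other agents $a$, distribute the $a$-rows evenly among the pairs $(A,A')\in\tau_a\times\tau'_a$ of non-empty sets related by the lifting of $\subseteq$. Within a row, distribute the directions evenly among the pairs $(B,B')\in A\times A'$ with $B\subseteq B'$. The two projections give canonical colourings for $t$ and $t'$, the first below the second.

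For any colouring $c$ of $W$, the children of a non-void node $x$ are coloured canonically for $\tp_c(\pi(x))$ by $c\circ\pi$ and $Q_0$. Hence $g_p(c\circ\pi)=\pi^{-1}(f_p(c))$, where the $f_p$ are the operators of the inquisitive automaton $(\Delta_p)$ on $\M$. The map $\pi^{-1}$ preserves arbitrary unions and intersections, so it commutes with all stages of nested fixed points. By Fact~\ref{games}, the tree is accepted iff the inquisitive automaton accepts $\M,w$ from the initial element. Proposition~\ref{auttomu} gives the required formula.
\end{proof}

\section{Expressive completeness over finite models}\label{fin}

In this section all models are finite, and $\K$ is a $\sim$-invariant world property of finite models. Infinite unfoldings are no longer available, since the defining formula need not be invariant on them.

\subsection{Open models and finite index}

An \emph{open model} is a model with an \emph{entry} world and a set of worlds called \emph{ports}, whose atoms and assignments are disregarded. It is \emph{proper} if its entry is not a port. It is \emph{closed} if it has no ports, and is then just a pointed model. To \emph{wire} a world $x$ to a world $y$ is to delete $x$ and substitute $y$ for it everywhere.

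\begin{definition}[index]
A \emph{context} $C$ is a model with three worlds $o,e,z$, not necessarily distinct. For a proper open model $G$, the pointed model $C[G]$ arises from the disjoint union of $C$ and $G$ by wiring all ports of $G$ to $z$, and then $e$ to the entry of $G$. Its distinguished world is $o$. Proper open models $G,G'$ are \emph{equivalent} if $C[G]\in\K\Leftrightarrow C[G']\in\K$ for all $C$. We let $\Theta$ be the set of equivalence classes, with one extra class for all improper open models. The property $\K$ has \emph{finite index} if $\Theta$ is finite.
\end{definition}

We use three consequences of this definition.
\begin{itemize}
\item[(a)] If a map from $G$ to $G'$ preserves the entry, ports and non-ports, and is a morphism at non-ports, then $G$ and $G'$ have the same class. Indeed, it induces a morphism $C[G]\to C[G']$. Thus we may discard unreachable worlds. We may also \emph{unshare}, that is, replace a part of a model by several copies that map back onto it.
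\item[(b)] If $G$ and $G'$ are equivalent, so are $C[G]$ and $C[G']$, even if some worlds of $C$ other than $e$ are declared ports. This is because a context placed in a context is again a context.
\item[(c)] Let $G$ be proper. \emph{Attach} an open model $G_x$ at each port $x$ of $G$, by wiring $x$ to the entry of a disjoint copy of $G_x$. The class of the result depends only on $G$ and the classes $\theta_x$ of the $G_x$, as one sees by exchanging the $G_x$ one at a time using (a) and (b). We denote it by $G(\bar\theta)$.
\end{itemize}

\begin{lemma}\label{index}
If $\K$ is $\MSO$-definable over locally full encodings, then it has finite index.
\end{lemma}

\begin{proof}
We encode a model bisimilar to $C[G]$. Its worlds are a root and the quadruples $(v,a,s,u)$ with $u\in s\in\Sigma_a(v)$. Here $v$ is a world of $C$ other than $e$, or a non-port of $G$, and $\Sigma_a(v)$ is taken before wiring. The \emph{target} of a quadruple is the world of $C[G]$ that $u$ becomes, and the target of the root is the distinguished world. A world with target $v$ has the atoms of $v$. Its $a$-assignment consists of the subsets of the sets $\{(v,a,s,u)\colon u\in s\}$ for $s\in\Sigma_a(v)$. The target map is then a morphism. As second sort take $\emptyset$ and all sets of quadruples that agree in their first two components. This encoding is locally full.

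Divide it into a $G$-part and a $C$-part according to the first components, putting the root and $\emptyset$ into the $C$-part. In the $G$-part, mark the quadruples for which $u$ is a port and, for each $a$, the non-empty states that serve as $a$-assignment for the entry of $G$. In the $C$-part, mark the root, the empty state, the worlds that stand for $e$ and, if $z\neq e$, the non-empty states that serve as $a$-assignment for $z$.

Omit the $E_a$-edges to $\emptyset$, and the atoms and $E_a$-edges of the worlds that stand for ports or for $e$. What remains is the disjoint union of two structures, determined by $G$ and by $C$ respectively. The omitted data are definable from the marks without quantifiers, by formulae that depend only on $C$ and the atoms at the entry of $G$.

Let $q$ be the quantifier rank of the formula defining $\K$. By the Ehrenfeucht--Fra\"\i ss\'e game, the $\MSO$-theory of rank $q$ of a disjoint union is determined by those of its parts. So the class of $G$ is determined by the atoms at its entry and the rank $q$ theory of the $G$-part. There are finitely many of these.
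\end{proof}

For the rest of the section we assume only that $\K$ is $\sim$-invariant and has finite index.

\subsection{Systems and profiles}

\begin{definition}[systems and yields]
A \emph{system} $\sS$ has a finite set of \emph{nodes} and, for each node $v$, a set $\sS_v$ of \emph{alternatives}. These are proper open models, taken up to isomorphism, whose ports are labelled by nodes.

An \emph{open yield} from $v$ is formed from finitely many disjoint \emph{blocks}, each a copy of an alternative for some node. Some of the ports are wired, a port labelled $u$ always to the entry of a block for $u$. The entry of the open yield is the entry of a block for $v$. If all ports are wired we speak of a \emph{yield}. We write $\sS[v]\subseteq\Theta$ for the set of classes of yields from $v$.
\end{definition}

The \emph{profile} of a set $\U$ of proper open models is the map
\[
\Phi_\U\colon\wp(\Theta)\to\wp(\Theta),\qquad
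Y\longmapsto\{G(\bar\theta)\colon G\in\U,\text{ all }\theta_x\in Y\}.
\]
Let $\U\U'$ consist of the results of attaching members of $\U'$ at all ports of a member of $\U$. Its profile is $\Phi_\U\circ\Phi_{\U'}$. So the profiles form a finite semigroup.

\begin{lemma}[exchange]\label{exchange}
Suppose that all ports of the alternatives for $v$ are labelled $u$. If $\sS_v$ is replaced by another set of this kind with the same profile, then none of the sets $\sS[v']$ changes.
\end{lemma}

\begin{proof}
By symmetry it suffices to replace the old blocks for $v$ in a yield $N$ one at a time, preserving the class of $N$. Let $B$ be an old block, with entry $z$. Let $C$ be the context obtained by deleting all of $B$ except $z$, with $e=z$ and with $o$ the entry of $N$. For each entry $y$ of a block for $u$, let $G_y$ be the model $C$ with entry $y$ and sole port $z$. Let $Y$ be the set of classes of the $G_y$.

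Attach $G_y$ at each port of $B$ that is wired to $y$ in $N$, and call the result $\hat B$. Then $C[\hat B]$ is an unsharing of $N$, and the class of $\hat B$ lies in the value of the profile at $Y$. So this class equals $B'(\bar\theta')$ for some new alternative $B'$ and classes $\theta'_x\in Y$.

Put $B'$ in place of $B$, with entry $z$, and wire each of its ports $x$ to an entry $y$ for which $G_y$ has class $\theta'_x$. The resulting $N'$ has one old block fewer. It has an unsharing $C[\hat B']$ with $\hat B'$ equivalent to $\hat B$. By (a) and (b), $N$ and $N'$ have the same class.
\end{proof}

In particular, for a system with a single node $v$, the set $\sS[v]$ depends only on the profile $\Psi$ of $\sS_v$. We denote it by $\Psi^\omega$.

\begin{observation}\label{lasso}
Let $\sS$ have nodes $v_0,\dots,v_{n-1}$, and put $v_n=v_m$ for some $m<n$. Suppose that the alternatives for $v_i$ have all their ports labelled $v_{i+1}$ and have profile $\Phi_i$.
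\begin{itemize}
\item[(i)] If $m=0$, then $\sS[v_0]\subseteq(\Phi_0\cdots\Phi_{n-1})^\omega$.
\item[(ii)] If all $\Phi_i$ equal $\Psi$, then $\Psi^\omega\subseteq\sS[v_0]$.
\end{itemize}
\end{observation}

\begin{proof}
For (i), unshare the blocks for $v_1,\dots,v_{n-1}$ in turn, so that each is attached at a single port. The yield then consists of blocks from $\sS_{v_0}\cdots\sS_{v_{n-1}}$. For (ii), we may assume by Lemma~\ref{exchange} that all nodes have the same alternatives, up to port labels. Given a yield of the one-node system, take a copy of each block for every $v_i$, and wire the copies for $v_i$ to the corresponding copies for $v_{i+1}$. This is an unsharing.
\end{proof}

\subsection{Maximal systems}

A system with a distinguished \emph{root} node is \emph{safe} if all yields from the root belong to $\K$.

Let $(\M,w)\in\K$, and take the worlds of $\M$ as nodes, with root $w$. A \emph{simple alternative} for $v$ consists of an entry with the atoms of $v$, and of ports labelled by successors of $v$. The states assigned to the entry consist of ports, and the labelling must map its $a$-assignment onto $\Sigma_a(v)$ for every $a$. Several ports may have the same label. Every yield built from simple alternatives has a morphism into $\M$, so this system is safe.

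A yield uses only finitely many alternatives. By Zorn's lemma, the system therefore extends to a \emph{maximal} safe system $\sA$ on the same nodes. We call any pair $(\sA,v)$ obtained in this way, with $v$ a world of $\M$, a \emph{source}. Relative to $\sA$ we put $F_v=\sA[v]$. We let $\U_{vu}$ be the set of alternatives for $v$ all of whose ports, if any, are labelled $u$, and $\Phi_{vu}$ its profile.

\begin{lemma}[absorption]\label{absorb}
Let $(\sA,v)$ be a source.
\begin{itemize}
\item[(i)] Let $\sB$ be a safe extension of $\sA$ with the same root, possibly with more nodes. Every open yield of $\sB$ from $v$ whose unwired ports are labelled by nodes of $\sA$ belongs to $\sA_v$.
\item[(ii)] A closed model belongs to $\sA_v$ iff its class belongs to $F_v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), add the open yield to $\sA_v$. Any yield of the enlarged system becomes a yield of $\sB$ when the new blocks are dissolved into their constituents. So the enlarged system is safe, and maximality applies.

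For (ii), a closed alternative is itself a yield. Conversely, let $N$ be closed and equivalent to a yield $N'$ from $v$. Then $N'\in\sA_v$ by (i). In any yield, blocks $N$ can be replaced one at a time by blocks $N'$ without affecting membership in $\K$. So adding $N$ preserves safety, and $N\in\sA_v$.
\end{proof}

\subsection{From sources to an automaton}

Consider infinite words $(\Phi_1,F_1)(\Phi_2,F_2)\dots$ whose letters pair a profile with a subset of $\Theta$. Such a word is \emph{good} if the following holds for all $i\geq1$:
\begin{quote}
whenever $\Phi_{i+1}\Phi_{i+2}\dots$ can be cut into consecutive non-empty finite segments that all have the same product $\Psi$, we have $\Psi^\omega\subseteq F_i$.
\end{quote}
A B\"uchi automaton can guess a violation. So there is a deterministic parity automaton for the good words, with initial state $d_0$ say.

Let $Q$ consist of the pairs $p=(F,d)$ with $F\subseteq\Theta$ and $d$ a state of this word automaton. The priority of $p$ is that of $d$. For a source $(\sA,v)$ over $\M$ with $F_v=F$, and a successor $u$ of $v$, put $p\cdot u=(F_u,d')$, where $d'$ is reached from $d$ by reading $(\Phi_{vu},F_u)$. This source \emph{contributes} to $p$ the type of $v$ in $\M$ under the colouring $u\mapsto\{p\cdot u\}$. Let $\Delta_p$ be the upward closure of the set of all types contributed to $p$. Call $(F_w,d_0)$ \emph{initial} if $w$ is the root of a maximal system. We show that this inquisitive automaton recognises $\K$.

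\begin{lemma}\label{complete}
Every member of $\K$ is accepted from an initial element.
\end{lemma}

\begin{proof}
Let $(\M,w)\in\K$, with maximal system $\sA$. Starting from $(w,(F_w,d_0))$, player \PII\ always colours the successors $u$ of the current world by $\{p\cdot u\}$, and all other worlds by $\emptyset$. An infinite play follows a path $v_0v_1\dots$ in $\M$. She wins it if the word with letters $(\Phi_{v_{i-1}v_i},F_{v_i})$ is good.

Suppose that the part after position $i$ is cut into segments with product $\Psi$. Since $\M$ is finite, two cut points carry the same world. Form a system as in Observation~\ref{lasso} whose nodes are the cut points from $i$ up to the later of these two, which is identified with the earlier one. As alternatives for a cut point take the product of the sets $\U_{v_jv_{j+1}}$ along the segment that starts there. All these sets have profile $\Psi$, and every yield from the first node is a yield of $\sA$ from $v_i$. By Observation~\ref{lasso}(ii), $\Psi^\omega\subseteq F_{v_i}$.
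\end{proof}

For the converse, suppose that a finite model $\mathbb H,h_0$ is accepted from an initial element $p_0$. Fix a positional winning strategy for \PII. At a winning position $x=(h,p)$ it selects a colouring $c$. Choose a source $(\sA,v)$ whose contribution to $p$ lies below $\tp_c(h)$, and call it the \emph{source of $x$}. We write $F_x$ for the first component of $p$, so that $F_x=F_v$.

An \emph{edge} from $x$ is a triple $(x,u,x')$, where $u$ is a successor of $v$ and $x'=(h',p\cdot u)$ with $p\cdot u\in c(h')$. Then $F_{x'}$ is the set $F_u$ of $\sA$. Let $X$ be the finite set of positions reachable along edges from $(h_0,p_0)$. Every infinite path of edges from $(h_0,p_0)$ is a play according to the strategy, so the word of its pairs $(\Phi_{vu},F_u)$ is good.

For a set $D$ of edges within $X$, define a system $\sS^D$ with node set $X$. If $x$ has source $(\sA,v)$, an alternative for $x$ is obtained from a member of $\sA_v$ by relabelling all its ports. A port labelled $u$ may receive any label $x'$ with $(x,u,x')\in D$. Closed members of $\sA_v$ are thus alternatives for $x$ whatever $D$ is.

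\begin{lemma}[splitting]\label{split}
For all $D$ and all $x\in X$ we have $\sS^D[x]\subseteq F_x$.
\end{lemma}

\begin{proof}
We use induction on $|D|$.

\emph{Case 1: no position has more than one edge in $D$.} If $x$ has no edge, its alternatives are closed, and Lemma~\ref{absorb}(ii) applies. If $x$ lies on a cycle, let $\Psi$ be the product of the profiles around the cycle, starting at $x$. Then $\sS^D[x]\subseteq\Psi^\omega$ by Observation~\ref{lasso}(i). The path that leads to $x$ and then follows the cycle forever has a good word, so $\Psi^\omega\subseteq F_x$.

For any other $x$, use induction on its distance from a position of these two kinds. Let $(x,u,x')$ be its edge and $(\sA,v)$ its source. After unsharing, a yield from $x$ is a member of $\U_{vu}$ with yields from $x'$ attached. These have classes in $F_{x'}=F_u$, so they belong to $\sA_u$. The whole is therefore a yield of $\sA$ from $v$, and its class lies in $F_x$.

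\emph{Case 2: some position $x$ has $k\geq2$ edges in $D$.} Let these be $(x,u_j,x_j)$ for $1\leq j\leq k$, and let $(\sA,v)$ be the source of $x$. Let $D_j$ arise from $D$ by removing all edges from $x$ except the $j$th. The induction hypothesis applies to every $D_j$.

We add the edges from $x$ to $\sA$ one at a time. For $0\leq j\leq k$, the system $\sB^j$ has the nodes of $\sA$ and those of $X$, with $x$ identified with $v$, and it has the root of $\sA$. Nodes in $X\setminus\{x\}$ keep their alternatives from $\sS^D$. Nodes of $\sA$ have their alternatives from $\sA$, in which any port labelled $u_i$ with $i\leq j$ may also be relabelled $x_i$.

We claim that every $\sB^j$ is safe. This is clear for $\sB^0$, where the new nodes cannot be reached from the root. Suppose that $\sB^{j-1}$ is safe, and let $N$ be a yield of $\sB^j$ from the root. For each block for a node of $\sA$, fix the relabelling by which it arose. Obtain $N^\circ$ from $N$ by undoing the wiring of the ports that were relabelled through the $j$th edge, and restoring their label $u_j$. For an entry $y$ of a block, write $N_y$ and $N^\circ_y$ for these models with entry $y$.

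Each $N^\circ_y$ is an open yield of $\sB^{j-1}$. If $y$ is the entry of a block for $v$, Lemma~\ref{absorb}(i) gives $N^\circ_y\in\U_{vu_j}$. With its ports labelled $x_j$, it is then an alternative for $x$ in $\sS^{D_j}$. Take one block $N^\circ_y$ for every such $y$, together with the blocks of $N$ for nodes in $X\setminus\{x\}$. Wire all ports as their originals are wired in $N$, with the entry of the block $N^\circ_y$ taking the place of $y$. The result is built according to $\sS^{D_j}$ and has a morphism into $N$.

It follows that, for every entry $y$ of a block of $N$ for $x_j$, the class of $N_y$ lies in
\[
\sS^{D_j}[x_j]\subseteq F_{x_j}=F_{u_j}.
\]
By Lemma~\ref{absorb}(ii), $N_y$ is a closed alternative for $u_j$ in $\sA$. Now attach $N_y$ at each port of $N^\circ$ that is wired to $y$ in $N$. This gives a yield of $\sB^{j-1}$ from the root which is an unsharing of $N$. Hence $N\in\K$, and the claim is proved.

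Every yield of $\sS^D$ from $x$ is a yield of $\sB^k$ from $v$. By Lemma~\ref{absorb} it belongs to $\sA_v$, and its class lies in $F_x$. Finally, let $N$ be a yield of $\sS^D$ from some $x'\neq x$. Replace each block for $x$, with entry $y$ say, by the closed model $N_y$, which we have just shown to lie in $\sA_v$. This unshares $N$ into a yield of $\sS^{D_1}$ from $x'$, so the class of $N$ lies in $F_{x'}$.
\end{proof}

\begin{proposition}\label{finite}
Every $\sim$-invariant world property of finite models that has finite index is definable in \muinq\ over finite models.
\end{proposition}

\begin{proof}
There are finitely many initial elements. By Proposition~\ref{auttomu} and Lemma~\ref{complete}, it remains to show that the accepted model $\mathbb H,h_0$ above lies in $\K$. Let $D$ be the set of all edges.

For $x=(h,p)\in X$ with source $(\sA,v)$, define an open model $G_x$. Its entry has the atoms of $v$, which are those of $h$. Its ports are the edges $(x,u,(h',p'))$. A set of ports belongs to the $a$-assignment of the entry if its components $u$ form a member of $\Sigma_a(v)$ and its components $h'$ form a member of $\Sigma_a(h)$.

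Both projections map this assignment onto $\Sigma_a(v)$ and $\Sigma_a(h)$ respectively. Indeed, the type contributed by the source lies below $\tp_c(h)$. So every member of $\Sigma_a(v)$ or $\Sigma_a(h)$ has a partner on the other side such that the edges between the two states cover both. In particular $G_x$, with ports labelled by their components $u$, is a simple alternative for $v$.

Take one block $G_x$ for each $x\in X$, and wire the port $(x,u,x')$ to the entry of $G_{x'}$. This is a yield of $\sS^D$ from $(h_0,p_0)$, and $(h,p)\mapsto h$ is a morphism from it into $\mathbb H$. By Lemma~\ref{split}, $\mathbb H,h_0$ is equivalent to a yield from the root of a safe system. The one-world context now shows that $(\mathbb H,h_0)\in\K$.
\end{proof}

\section{Characterisation theorem for \muinq}\label{char}

We can now state Theorem~\ref{main} precisely and prove it.

\medskip\noindent
\textbf{Theorem~\ref{main}.}
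\emph{Let $\CC$ be the class of all models, of all finite models, or of all epistemic models. For a world property or an inquisitive state property $\K$ over $\CC$, the following are equivalent:
\begin{itemize}
\item[(i)] $\K$ is definable in \muinq;
\item[(ii)] $\K$ is $\sim$-invariant and $\FO$-definable over full encodings;
\item[(iii)] $\K$ is $\sim$-invariant and $\MSO$-definable over all encodings;
\item[(iv)] $\K$ is $\sim$-invariant and $\MSO$-definable over locally full encodings.
\end{itemize}
For world properties of finite models, these are also equivalent to $\sim$-invariance together with finite index.}

\begin{proof}
Proposition~\ref{easy} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), read variables of the second sort as set variables of the first sort. The atom $E_a(w,X)$ then says that some $s$ with $E_a(w,s)$ has the same elements as $X$, which is correct in every encoding. The implication (iii)$\Rightarrow$(iv) is trivial. For world properties, (iv)$\Rightarrow$(i) and the last assertion follow from Proposition~\ref{infinite}, Lemma~\ref{index} and Proposition~\ref{finite}.

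\emph{The case of state properties.} Let $\K$ be defined as in (iv) by a formula of quantifier rank $q$. Let $\mathfrak B(\M,v)$ be the least locally full encoding of $\M$ that contains $\{v\}$, with constants for $v$, $\{v\}$ and $\emptyset$. Its $\MSO$-theory of rank $q$ will be called the \emph{theory} of $\M,v$. There are finitely many theories. Each is $\MSO$-definable over locally full encodings, since $\mathfrak B(\M,v)$ is interpretable in any of them: restrict the second sort, and let $v$ name $\{v\}$ if that state is missing.

The \emph{sum} of a non-empty family $(\M_i,v_i)_{i\in I}$ is the disjoint union of the models, with distinguished state $s=\{v_i\colon i\in I\}$. It has a locally full encoding that is the union of the $\mathfrak B(\M_i,v_i)$ and the power set structure on $s$. These parts overlap only in constants, and any two related elements lie in a common part. So Ehrenfeucht--Fra\"\i ss\'e strategies on the parts combine, and membership of the sum in $\K$ depends only on the family of theories. By $\sim$-invariance repetitions do not matter, so it depends only on the \emph{set} of theories. Call this set \emph{accepted} if the sum lies in $\K$, and call $\emptyset$ accepted too. For $s\neq\emptyset$, the model $\M,s$ is bisimilar to the sum of the $\M,v$ with $v\in s$. Hence $(\M,s)\in\K$ iff the set of theories realised in $s$ is accepted. Subsets of accepted sets are accepted, since $\K$ is inquisitive.

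Call theories $T$ and $T'$ \emph{interchangeable} if, for every set $Y$ of theories, $Y\cup\{T\}$ is accepted iff $Y\cup\{T'\}$ is. Bisimilar pointed models have interchangeable theories. So each interchangeability class $j$ is a $\sim$-invariant, $\MSO$-definable world property. By the case of worlds it is defined by some $\alpha_j\in\muinq$. Adding to $Y$ a theory interchangeable with a member of $Y$ does not affect acceptance. Therefore $\K$ is defined by
\[
\Lori_{J}\;\bigvee_{j\in J}\neg\neg\alpha_j,
\]
where $J$ ranges over the sets of classes met by accepted sets.
\end{proof}

The two extensions, from $\FO$ to $\MSO$ and from the original classes to full models, cannot be combined.

\begin{proposition}\label{limit}
Some $\sim$-invariant world property is $\MSO$-definable over full encodings but not definable in \muinq, even over finite models.
\end{proposition}

\begin{proof}
Consider the property that all successors of the distinguished world are bisimilar. It is $\sim$-invariant. In a full encoding, a symmetric relation on worlds is coded by a set of states with one or two elements. So $\MSO$ can quantify over symmetric bisimulations, and thereby define $\sim$ and the property.

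Let $L_n$ be a chain of $n$ worlds. The context whose root has the successors $e$ and the first world of a copy of $L_n$ separates $L_n$ from every other $L_m$. So the property has infinite index, and Theorem~\ref{main} applies.
\end{proof}

\section{The exact modal depth}\label{sharp}

We turn to Theorem~\ref{depth}. The upper bounds refine the locality argument of \cite{CO21}, in which the value $2^{q-1}$ for worlds is already implicit. That it cannot be lowered is due to a two-sorted effect, namely that the empty state can sometimes be identified without a quantifier. We first record the locality lemma of \cite{Otto04} in the form we need. We write $+$ for disjoint union and $\equiv_q$ for first-order equivalence up to rank $q$, and we measure distance in the Gaifman graph.

\begin{lemma}\label{local}
Let $\mathfrak B$ be an induced substructure of a relational structure $\mathfrak A$ that contains all elements at distance at most $\ell=2^q-1$ from $a$. Then
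\[
(\mathfrak A,a)+q\mathfrak A+q\mathfrak B\;\equiv_q\;(\mathfrak B,a)+q\mathfrak A+q\mathfrak B .
\]
\end{lemma}

\begin{proof}
Every element is a copy of an element of $\mathfrak A$, its \emph{origin}. After $m$ rounds, with $r=2^{q-m}$, player \PII\ maintains three conditions. Matched pebbles have the same origin. If two pebbles are at distance at most $r$, their partners lie in a common summand. Matched pebbles lie in summands of the same kind, unless their origin is within distance $\ell-r+1$ of $a$.

If \PI\ plays within distance $r/2$ of a pebble, she answers with the same origin in the summand of its partner. By the third condition, a shortest path from the old pebble to the new one is present on both sides. The triangle inequality then preserves the conditions. Otherwise she answers with the same origin in an unused summand of the same kind. For $r=1$ the conditions give a partial isomorphism.
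\end{proof}

\begin{proof}[Proof of Theorem~\ref{depth}]
\emph{Upper bounds.} Let $\phi$ have rank $q$ and be $\sim$-invariant over one of the four classes. Put $n=2^{q-1}$ for world properties and $n=2^{q-1}-1$ for state properties. In the latter case we may assume that the distinguished state is non-empty.

Given $\M$, let $\M^+$ have the worlds $W\times\{0,\dots,n+1\}$, with the inherited atoms and
\[
\Sigma_a(v,i)=\{s\times\{\min(i+1,n+1)\}\colon s\in\Sigma_a(v)\}.
\]
Let $\M^-$ be its restriction to levels $0,\dots,n$, with assignments $\{\emptyset\}$ at level $n$. In both models, distinguish the copy at level $0$ of the given world or state. Encode both with all subsets of single levels as states. These encodings are locally full, and finite if $\M$ is. Let $\mathfrak A$ and $\mathfrak B$ be the encodings of $\M^+$ and $\M^-$ with the empty state removed.

Give worlds at level $i$ the height $2i$, and states at level $i$ the height $2i-1$. Every edge of $\mathfrak A$ changes the height by one, and $\mathfrak B$ is the substructure of elements of height at most $2n$. The distinguished element has height $0$ or $-1$. By the choice of $n$, Lemma~\ref{local} applies. Inserting a common empty state into each of the two sums preserves $\equiv_q$. It produces members of our class that are bisimilar to $\M$ and to $\M^-$ respectively.

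So $\phi$ has the same truth value on $\M$ and $\M^-$. If two pointed models are related by $\sim^n$, their truncations $\M^-$ are bisimilar, by using $\sim^{n-i}$ at level $i$. Thus $\phi$ is $\sim^n$-invariant, and Fact~\ref{EF} gives a formula of depth at most $n$.

\emph{Lower bound for worlds.} Fix an agent and an atom $p$. Let $R_0(x,y)$ be $\exists s\,(E(x,s)\land y\in s)$, and let $R_{j+1}(x,y)$ be $\exists z\,(R_j(x,z)\land R_j(z,y))$. Then $R_j$ has rank $j+1$ and asserts a path of $2^j$ steps. With parameters $x$ and $x'$, define
\[
\eta_0(y):=\exists s\,\bigl(E(y,s)\land\neg(E(x,s)\land E(x',s))\bigr),\qquad
\eta_{j+1}(y):=\exists y'\,\bigl(R_j(y,y')\land\eta_j(y')\bigr),
\]
so that $\eta_j$ has rank $j+1$. The statements $\Box p$ and $\Box\neg p$ have first-order translations of rank $2$. For $q\geq3$, the formula
\[
\Box p\,(x)\;\land\;\exists x'\,\bigl(R_{q-2}(x,x')\land\Box\neg p\,(x')\land\eta_{q-2}(x')\bigr)
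\]
therefore has rank $q$. If $\Box p$ holds at $x$ and $\Box\neg p$ at $x'$, the only state assigned to both is $\emptyset$. In that situation $\eta_0(y)$ says precisely that $y$ has a successor. So in every encoding the formula is equivalent to
\[
\Box p\land\Diamond^k(\Box\neg p\land\Diamond^k\neg\bot),\qquad k=2^{q-2},\quad \Diamond=\neg\Box\neg,
\]
and is $\sim$-invariant. Take chains with worlds $0,\dots,2k$ and $0,\dots,2k-1$, where $p$ is true only at world $1$. Their first worlds are related by $\sim^{2k-1}$, but the formula holds only in the longer chain. So depth $2k=2^{q-1}$ is necessary.

\emph{Lower bound for states.} Let $S_0(s,t)$ be $\exists v\,(v\in s\land E(v,t))$, and define $S_j$ from it by the same doubling. Let $\zeta_0(s)$ say that all elements of $s$ satisfy $p$, and let $\zeta_{j+1}(s)$ be $\forall t\,(S_j(s,t)\to\zeta_j(t))$. Then $\zeta_{q-1}$ has rank $q$ and expresses support of $\boxplus^np$ for $n=2^{q-1}-1$. Take two chains with worlds $0,\dots,n$ that differ only in the value of $p$ at $n$. Their initial singletons are related by $\sim^{n-1}$ and disagree on this formula.
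\end{proof}

\section{Conclusion}

The characterisation of Ciardelli and Otto depends on keeping the second sort of a relational model local. We have seen what happens without that restriction. Up to bisimulation, admitting all sets of worlds as states adds exactly least fixed points to \inq. Admitting set quantifiers over both sorts of the original encodings adds exactly the same. Over arbitrary models, Section~\ref{arb} obtained this from tree automata. Over finite models, Section~\ref{fin} obtained it from finiteness of the index alone, so that argument applies to any other logic for which the analogue of Lemma~\ref{index} holds. Section~\ref{sharp} determined the modal depth in the original theorem.

One case is missing. Theorem~\ref{main} covers finite models and epistemic models, but not models that are both. The yields and unsharings of Section~\ref{fin} do not respect the epistemic frame conditions. A positive answer for finite epistemic models would include a Janin--Walukiewicz theorem for finite multi-agent $S5$ Kripke structures, which to our knowledge is itself open.

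\end{document}
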